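\documentclass[11pt,a4paper,twoside]{amsart}

\usepackage{amsmath,amsfonts,amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\real}{{\mathbf R}}
\newcommand{\integer}{{\mathbf Z}}
\newcommand{\Mloc}{M_{\rm loc}}
\DeclareMathOperator{\dist}{dist}

\begin{document}

\title[The maximal operator on Hardy-Sobolev spaces]
{The Hardy-Littlewood maximal operator on Hardy-Sobolev spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the exponents $p\in(n/(n+1),1]$ for which the centered Hardy-Littlewood maximal operator $M$ is bounded on the Hardy-Sobolev space $\dot H^{1,p}(\real^n)$. This happens if and only if
$$
p>1-\frac1{2n}.
$$
In particular, $\nabla f\in H^1$ implies $\nabla Mf\in H^1$ in every dimension. For $n\geq2$ the range is strictly smaller than the known one for maximal operators with smooth kernels. We also show that the same threshold governs the local maximal operator on the non-homogeneous spaces.
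\end{abstract}

\maketitle

\section{Introduction}\label{se:intro}

Maximal operators are designed to control the size of a function, but they also tend to respect its smoothness. Kinnunen \cite{Kinnunen} proved that the centered Hardy-Littlewood maximal operator
$$
Mf(x)=\sup_{r>0}\frac1{|B(x,r)|}\int_{B(x,r)}|f|
$$
is bounded on $W^{1,p}(\real^n)$ for $p>1$. This comes from the inequality $|\nabla Mf|\leq M|\nabla f|$, which gives no norm estimate when $p\leq1$. Haj{\l}asz and Onninen \cite{HajlaszOnninen} asked whether nevertheless $\|\nabla Mf\|_1\leq C\|\nabla f\|_1$. We refer to \cite{Tanaka}, \cite{Kurka}, \cite{Luiro2}, \cite{Weigt} for results on this question and its uncentered variants, and to \cite{Carneiro}, \cite{CarneiroWeigt} for further references.

Another way to reach the exponents $p\leq1$ is to replace $L^p$ by the real Hardy space $H^p$. One is then led to the Hardy-Sobolev space $\dot H^{1,p}(\real^n)$ of distributions whose first derivatives lie in $H^p$. Already for $p=1$ this is a different problem from that of Haj{\l}asz and Onninen: one assumes more about $\nabla f$, but one also has to prove that $\nabla Mf$ has the cancellation required of an $H^1$ function.

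Koskela and Saksman \cite{KoskelaSaksman} discovered that this cancellation is encoded in a size condition. For $n/(n+1)<p\leq1$, membership in $\dot H^{1,p}$ is equivalent to the inequality of Haj{\l}asz \cite{Hajlasz},
\begin{equation}\label{eq:haj}
|f(x)-f(y)|\leq|x-y|(g(x)+g(y)),
\end{equation}
outside a null set, with some $g\in L^p$.

P\'erez, Picon, Saari and Sousa \cite{PPSS} used this circle of ideas to prove that maximal operators of convolution type with a {\it smooth} kernel are bounded on $\dot H^{1,p}$ for all $p>n/(n+1)$, and that this range is sharp. Their theorem does not cover $M$, and the difficulty is easy to locate. The gradient of an average over a ball is an integral over a sphere. For a single bump function, the supremum of these gradients over all radii decays only like $|x|^{-n}$, so it lies in no $L^p$ with $p\leq1$. To our knowledge, for $n\geq2$ it has not been known whether $M$ is bounded on $\dot H^{1,p}$ for any $p\leq1$.

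Our main result gives the complete answer, and the threshold is {\it not} the one for smooth kernels.

\begin{theorem}\label{th:main}
Let $n\geq1$ and $\frac n{n+1}<p\leq1$. There is a constant $C$ such that
\begin{equation}\label{eq:main}
\|Mf\|_{\dot H^{1,p}}\leq C\|f\|_{\dot H^{1,p}}\quad\mbox{for all }f\in\dot H^{1,p}(\real^n)
\end{equation}
if and only if $p>1-\frac1{2n}$.
\end{theorem}

Thus $\|\nabla Mf\|_{H^1}\leq C\|\nabla f\|_{H^1}$ in all dimensions. For $n=1$ the condition on $p$ is automatic, whereas for $n\geq2$ it excludes a nonempty interval of exponents. On that interval even the weaker estimate $\|\nabla Mf\|_{p}\leq C\|f\|_{\dot H^{1,p}}$ fails for nonnegative test functions.

The characterization \eqref{eq:haj} is used at both ends of the proof. It writes $|f|$ as a sum of Lipschitz bumps, and it allows us to recognize $Mf$ as an element of $\dot H^{1,p}$ from estimates of absolute values alone. The new ingredient lies in between. At a radius where the average is maximal, one small bump on the sphere cannot produce a large gradient, since its effect can be offset by changing the radius. Two bumps are needed, and then the center has to lie near their bisector. Counting pairs gains the square root of the relative size of the bumps, which explains the number $1/(2n)$.

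Section \ref{se:proof} contains the definitions, the auxiliary results and the proof of \eqref{eq:main}. In Section \ref{se:sharp} we construct the counterexamples, including one at the critical exponent. Section \ref{se:local} treats the local maximal operator on the non-homogeneous spaces.

\section{Definitions, auxiliary results and proof of the boundedness}\label{se:proof}

Throughout, $n/(n+1)<p\leq1$, and $C$ and $c$ are positive constants depending only on $n$ and $p$. Fix $\varphi\in C_0^\infty(\real^n)$ with integral one, and let $\varphi_t=t^{-n}\varphi(\cdot/t)$. For a tempered distribution $h$ one sets $\|h\|_{H^p}=\|\sup_{t>0}|\varphi_t*h|\|_p$. If $h$ is locally integrable, then $\|h\|_p\leq\|h\|_{H^p}$ by the Lebesgue differentiation theorem. We put
$$
\|f\|_{\dot H^{1,p}}=\sum_{j=1}^n\|\partial_jf\|_{H^p}.
$$
This quantity vanishes on constants, while $Mf$ does depend on the additive constant in $f$. The estimate \eqref{eq:main} is asserted for every choice of this constant.

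Let $D(f)$ be the set of measurable $g\geq0$ for which \eqref{eq:haj} holds for all $x,y$ outside a null set. We need the following result \cite[Theorem 1]{KoskelaSaksman}.

\begin{proposition}[Koskela-Saksman]\label{pr:KS}
A tempered distribution $f$ belongs to $\dot H^{1,p}(\real^n)$ if and only if it is locally integrable and $D(f)\cap L^p\neq\emptyset$. Moreover, $\|f\|_{\dot H^{1,p}}\sim\inf_{g\in D(f)}\|g\|_p$.
\end{proposition}

Observe that $D(f)\subset D(|f|)$. Also, if $a$ is $L$-Lipschitz and vanishes outside a ball $B$, then $L\chi_B\in D(a)$, whence
\begin{equation}\label{eq:bump}
\|a\|_{\dot H^{1,p}}^p\leq CL^p|B|.
\end{equation}
Conversely, every element of $\dot H^{1,p}$ is a sum of such functions. Decompositions of this type go back to Strichartz \cite{Strichartz}; see also \cite{BadrDafni}. We include the short derivation from \eqref{eq:haj}. Let $p^*=np/(n-p)\in(1,\infty]$.

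\begin{lemma}\label{le:atoms}
Let $g\in D(f)\cap L^p$. Then $f-\sum_ia_i$ is a.e.\ equal to a constant, where $a_i$ is $L_i$-Lipschitz and vanishes outside a ball $B(z_i,\ell_i)$, each $\ell_i$ is an integer power of $2$, and
$$
\sum_iL_i^p\ell_i^n\leq C\|g\|_p^p.
$$
The series converges absolutely in $L^{p^*}$.
\end{lemma}

\begin{proof}
We may assume that $\|g\|_p>0$. Set $g=\infty$ on the exceptional set, and replace $g$ by a lower semicontinuous majorant with at most twice the norm. The sets $\Omega_j=\{g>2^j\}$ are then open and of finite measure, and $f$ is $2^{j+1}$-Lipschitz on the complement of $\Omega_j$. Let $f_j$ be an extension of this restriction to $\real^n$ with the same Lipschitz constant.

The function $f_{j+1}-f_j$ is $6\cdot2^j$-Lipschitz and vanishes outside $\Omega_j$, so it is bounded by $6\cdot2^j\dist(\cdot,\real^n\setminus\Omega_j)$. Multiply it by a Whitney partition of unity for $\Omega_j$ \cite[Ch.~VI]{Stein}. This splits it into functions $a_i$ with $L_i=C2^j$ and $\sum\ell_i^n\leq C|\Omega_j|$. Since $\sum_j2^{jp}|\Omega_j|\leq C\|g\|_p^p$, the asserted estimate follows.

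We have $|a_i|\leq L_i\ell_i$, and so $\|a_i\|_{p^*}\leq C(L_i^p\ell_i^n)^{1/p}$. Hence the series converges absolutely in $L^{p^*}$ and almost everywhere. Its partial sums over $-J\leq j<J$ are $f_J-f_{-J}$. As $J\to\infty$, we have $f_J\to f$ a.e., while the Lipschitz constant of $f_{-J}$ tends to zero. Thus $f-\sum a_i$ is constant.
\end{proof}

Let $A_rF(x)$ be the mean value of $F$ over $B(x,r)$, and let $\omega_n=|B(0,1)|$. It is convenient to use the operators
$$
M^+F=\sup_{r>0}A_rF\quad\mbox{and}\quad M_kF=\sup_{0<r\leq2^k}A_r|F|,\qquad k\in\integer.
$$
Then $Mf=M^+|f|$, and $M^+$ commutes with the addition of constants.

Fix a family $(a_i)$ as in Lemma \ref{le:atoms}, and call its members atoms. Until the proof of Theorem \ref{th:main}, $F$ denotes the sum of finitely many of them. Define
$$
g_0(x)=\sum_iL_i\Big(1+\frac{|x-z_i|}{\ell_i}\Big)^{-n-1}.
$$
Since $p(n+1)>n$, we have $\|g_0\|_p^p\leq C\sum L_i^p\ell_i^n$. Moreover,
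\begin{equation}\label{eq:osc}
\frac1{|B(x,r)|}\int_{B(x,r)}|F-F(x)|\leq Crg_0(x)\quad\mbox{for all }x\mbox{ and }r.
\end{equation}
Indeed, the contribution of $a_i$ is always at most $L_ir$. If $|x-z_i|\geq2\ell_i$, it vanishes unless $r\geq|x-z_i|/2$, and it is at most $L_ir(\ell_i/r)^{n+1}$.

We next introduce the functions that count pairs of atoms on a common sphere. For $k,m\in\integer$ let
$$
s_i=L_i\ell_i^n,\qquad\sigma_{i,m}=s_i\min\Big(\frac{2^m}{\ell_i},\frac{\ell_i}{2^m}\Big),
$$
and
$$
W_{k,m}(x)=2^{-kn}\Big(\sum_{i,j}\sigma_{i,m}\sigma_{j,m}\frac{|z_i-z_j|^2}{2^{2k}}\Big)^{1/2}.
$$
Here the sum runs over the pairs with $\ell_i,\ell_j\leq2^k$ for which
\begin{equation}\label{eq:pair}
|x-z_i|,\ |x-z_j|\leq2^{k+2}\quad\mbox{and}\quad\big||x-z_i|-|x-z_j|\big|\leq\ell_i+\ell_j+2^{m+1}.
\end{equation}
The diagonal terms vanish. The following estimate is the heart of the proof.

\begin{theorem}\label{th:point}
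Let $2^k\leq r<2^{k+1}$, and assume that $A_tF(x)\leq A_rF(x)$ whenever $|t-r|\leq r/2$. Then
\begin{equation}\label{eq:point}
|\nabla A_rF(x)|\leq C\inf_{B(x,r)}g_0+C\sum_{m\leq k}W_{k,m}(x).
\end{equation}
\end{theorem}

\begin{proof}
Discard the atoms whose balls do not meet $B(x,3r/2)$. Call a remaining atom small if $\ell_i\leq2^{k-3}$, and large otherwise. With $\gamma=\inf_{B(x,r)}g_0$ and $\Gamma=r^n\gamma$, the definition of $g_0$ gives
\begin{equation}\label{eq:smalllarge}
\sum_{\rm large}L_i\leq C\gamma,\qquad\sum_{\rm small}s_i\ell_i\leq Cr\Gamma.
\end{equation}
From now on the indices $i,j$ refer to small atoms. Let $F_0$ be the sum of the large atoms, and let $b=A_rF(x)$. By \eqref{eq:smalllarge}, $F_0$ is $C\gamma$-Lipschitz and $|b-A_rF_0(x)|\leq Cr\gamma$. Hence $|F_0-b|\leq Cr\gamma$ on $B(x,3r/2)$.

For $|t-r|\leq r/2$ put
$$
h_0(t)=\int_{\partial B(x,t)}(F_0-b)\,dS,\qquad h_i(t)=\int_{\partial B(x,t)}a_i\,dS,
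$$
and let $\rho_i=|x-z_i|$. A sphere meets $B(z_i,\ell_i)$ in a set of area at most $C\ell_i^{n-1}$. Differentiating in polar coordinates, we see that these functions are Lipschitz, with
\begin{equation}\label{eq:h}
|h_0|\leq C\Gamma,\quad|h_0'|\leq C\Gamma/r,\qquad|h_i|\leq Cs_i,\quad|h_i'|\leq Cs_i/\ell_i.
\end{equation}
Furthermore, $h_i(t)=0$ unless $|t-\rho_i|<\ell_i$.

Let $\nu$ be the outer normal of $B(x,r)$. Then
$$
\omega_nr^n\nabla A_rF(x)=\int_{\partial B(x,r)}(F-b)\nu\,dS.
$$
Let $\nu_i$ be a unit vector with $z_i-x=\rho_i\nu_i$. On $\partial B(x,r)\cap B(z_i,\ell_i)$ we have $|\nu-\nu_i|\leq C\ell_i/r$. Therefore \eqref{eq:smalllarge} yields
\begin{equation}\label{eq:grad}
r^n|\nabla A_rF(x)|\leq C\Gamma+C\Big|\sum_ih_i(r)\nu_i\Big|.
\end{equation}

We now use the maximality of $r$. The function $J(t)=\int_{B(x,t)}(F-b)$ satisfies $J\leq0=J(r)$ and $J'=h_0+\sum_ih_i$. Thus $J'(r)=0$, and
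\begin{equation}\label{eq:signs}
\int_r^{r+w}J'\leq0\leq\int_{r-w}^rJ'\quad\mbox{for }0<w\leq r/2.
\end{equation}
For $m\leq k-3$ set $\mu_{i,m}=\sigma_{i,m}$ if $|\rho_i-r|\leq\ell_i+2^m$, and $\mu_{i,m}=0$ otherwise. Let $\tau_m=\sum_i\mu_{i,m}$. For $m\leq k-2$ let
$$
T_m=h_0(r)+\sum_{\ell_i\geq2^m}h_i(r).
$$
Then $T_{k-2}=h_0(r)$, and $T_m=J'(r)=0$ for all sufficiently negative $m$. We claim that
\begin{equation}\label{eq:T}
|T_m|\leq C\big(\tau_{m-1}+2^{m-k}\Gamma\big)\quad\mbox{for }m\leq k-3.
\end{equation}
To see this, let $w=2^{m-1}$, and let $I$ be either $[r,r+w]$ or $[r-w,r]$. By \eqref{eq:h},
\begin{align*}
\Big|\frac1w\int_IJ'-T_m\Big|&\leq\frac{C\Gamma w}r+\sum_{\ell_i\geq2w}\sup_I|h_i-h_i(r)|+\sum_{\ell_i\leq w}\frac1w\int_I|h_i|\\
&\leq C\big(2^{m-k}\Gamma+\tau_{m-1}\big).
\end{align*}
According to \eqref{eq:signs}, one of the two mean values of $J'$ is nonpositive and the other is nonnegative. This proves \eqref{eq:T}.

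Next we select a dominant direction at each scale. Let $\theta_m=\tau_m^{-1}\sum_i\mu_{i,m}\nu_i$, with $\theta_m=0$ if $\tau_m=0$, and let
$$
V_m=\Big(\sum_{i,j}\mu_{i,m}\mu_{j,m}|\nu_i-\nu_j|^2\Big)^{1/2}.
$$
Then $|\theta_m|\leq1$. If $\tau_m>0$, the Cauchy-Schwarz inequality gives
\begin{equation}\label{eq:CS}
\sum_i\mu_{i,m}|\nu_i-\theta_m|\leq\frac1{\tau_m}\sum_{i,j}\mu_{i,m}\mu_{j,m}|\nu_i-\nu_j|\leq V_m.
\end{equation}
If $\tau_m=0$, both ends of \eqref{eq:CS} vanish. Since $\mu_{i,m-1}\leq2\mu_{i,m}$, it follows that
\begin{equation}\label{eq:turn}
\tau_{m-1}|\theta_m-\theta_{m-1}|\leq\sum_i\mu_{i,m-1}\big(|\nu_i-\theta_m|+|\nu_i-\theta_{m-1}|\big)\leq2V_m+V_{m-1}.
\end{equation}

We have $\sum_{\ell_i=2^m}h_i(r)=T_m-T_{m+1}$. A summation by parts thus shows that
\begin{equation}\label{eq:abel}
\begin{split}
\sum_ih_i(r)\nu_i={}&\sum_{m\leq k-3}\ \sum_{\ell_i=2^m}h_i(r)(\nu_i-\theta_m)\\
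&+\sum_{m\leq k-3}T_m(\theta_m-\theta_{m-1})-T_{k-2}\theta_{k-3}.
\end{split}
\end{equation}
If $\ell_i=2^m$, then $|h_i(r)|\leq C\mu_{i,m}$, so \eqref{eq:CS} applies to the first sum. The second is estimated by \eqref{eq:T} and \eqref{eq:turn}, and the last term by \eqref{eq:h}. Altogether,
$$
\Big|\sum_ih_i(r)\nu_i\Big|\leq C\Gamma+C\sum_{m\leq k-3}V_m.
$$

Finally, if $\mu_{i,m}\mu_{j,m}\neq0$, then $\rho_i,\rho_j\in[3r/4,5r/4]$. Hence \eqref{eq:pair} holds and $|\nu_i-\nu_j|\leq C2^{-k}|z_i-z_j|$. This means that $V_m\leq Cr^nW_{k,m}(x)$, and \eqref{eq:point} follows from \eqref{eq:grad}.
\end{proof}

The functions $W_{k,m}$ are estimated by squaring and measuring intersections, in the spirit of C\'ordoba \cite{Cordoba}. This is where the restriction on $p$ enters.

\begin{lemma}\label{le:pairs}
Let $p>1-\frac1{2n}$ and $G=g_0+\sum_{k\in\integer}\sum_{m\leq k}M_kW_{k,m}$. Then
$$
\|G\|_p^p\leq C\sum_iL_i^p\ell_i^n.
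$$
\end{lemma}

\begin{proof}
Put $\beta=n(1-p)$, so that $\beta<1/2<p$. Fix $k$ and $m$. Given $i,j$ with $z_i\neq z_j$, let $E_{ij}$ be the set of those $x$ that satisfy \eqref{eq:pair}, and write $w=\ell_i+\ell_j+2^{m+1}$.

The function $|x-z_i|^2-|x-z_j|^2$ is affine, its gradient has length $2|z_i-z_j|$, and its absolute value is at most $2^{k+3}w$ on $E_{ij}$. So $E_{ij}$ lies in the intersection of a slab and a ball, and $|E_{ij}|\leq C2^{kn}w/|z_i-z_j|$. If $E_{ij}\neq\emptyset$, then $|z_i-z_j|\leq2^{k+3}$. As $2p>1$, we obtain
\begin{equation}\label{eq:slab}
\Big(\frac{|z_i-z_j|}{2^k}\Big)^{2p}|E_{ij}|\leq C2^{k(n-1)}w\leq C2^{k(n-1)}2^m\max(1,2^{-m}\ell_i)\max(1,2^{-m}\ell_j).
\end{equation}

Let $P$ be a dyadic cube of side $2^k$. On $P$ we have $M_kW_{k,m}\leq M(\chi_{3P}W_{k,m})$. The Cauchy-Schwarz inequality and the boundedness of $M$ on $L^{2p}$ give
$$
\int_P(M_kW_{k,m})^p\leq C2^{kn/2}\Big(\int_{3P}W_{k,m}^{2p}\Big)^{1/2}.
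$$
Since $p\leq1$, we may estimate the $p$th power of the double sum in $W_{k,m}^2$ term by term. Only atoms with $z_i\in11P$ contribute on $3P$, and \eqref{eq:slab} yields
$$
\int_P(M_kW_{k,m})^p\leq C2^{k(\beta-1/2)}\sum_{z_i\in11P,\ \ell_i\leq2^k}2^{m/2}\sigma_{i,m}^p\max(1,2^{-m}\ell_i).
$$
The term with index $i$ equals
$$
s_i^p\,\ell_i^{1/2}\min\Big(\frac{2^m}{\ell_i},\frac{\ell_i}{2^m}\Big)^{p-1/2}.
$$
We now sum over $P$, then over $m$ using $p>1/2$, and last over $k$ using $\beta<1/2$. The result is
$$
\sum_{k,m}\|M_kW_{k,m}\|_p^p\leq C\sum_is_i^p\ell_i^{1/2}\sum_{2^k\geq\ell_i}2^{k(\beta-1/2)}\leq C\sum_is_i^p\ell_i^\beta=C\sum_iL_i^p\ell_i^n.
$$
Together with the bound for $g_0$, this proves the lemma.
\end{proof}

It remains to turn the gradient estimate into an inequality of the form \eqref{eq:haj}. As in \cite{Luiro1} and \cite{HajlaszMaly}, we compute the derivative of a maximal function by freezing an optimal radius.

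\begin{proof}[Proof of Theorem \ref{th:main}: sufficiency]
We first show that every finite sum $F$ of atoms satisfies
\begin{equation}\label{eq:goal}
|M^+F(x)-M^+F(y)|\leq C|x-y|(G(x)+G(y))\quad\mbox{for all }x\neq y.
\end{equation}
We may assume that $G(x)$ and $G(y)$ are finite. Let $\delta=|x-y|$ and $B=B(x,2\delta)$, and put
$$
u=\sup_{r\geq8\delta}A_rF.
$$
The function $u$ is Lipschitz, and $u\geq0$ because $A_rF\to0$ as $r\to\infty$. By \eqref{eq:osc},
\begin{equation}\label{eq:smallradii}
0\leq M^+F(z)-u(z)\leq C\delta g_0(z)\quad\mbox{for all }z.
\end{equation}
Also by \eqref{eq:osc}, there is a constant $C_1$ such that $|A_rF(z)-F(x)|\leq C_1\delta g_0(x)$ for $z\in B$ and $8\delta\leq r\leq16\delta$. Set $\kappa=F(x)+C_1\delta g_0(x)$ and $v=\max(u,\kappa)$. Then
\begin{equation}\label{eq:uv}
0\leq v-u\leq2C_1\delta g_0(x)\quad\mbox{on }B.
\end{equation}

Let $z\in B$ be a point of differentiability of $v$. If $v(z)=\max(\kappa,0)$, then $z$ is a minimum point of $v$, and $\nabla v(z)=0$. Otherwise $v(z)=u(z)=A_rF(z)$ for some $r>16\delta$. Since $v\geq A_rF$ everywhere, we get $\nabla v(z)=\nabla A_rF(z)$. The hypothesis of Theorem \ref{th:point} holds at $z$, as $r/2>8\delta$, and $x\in B(z,r)$. Consequently,
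$$
|\nabla v|\leq Cg_0(x)+C\sum_{2^k\geq8\delta}\ \sum_{m\leq k}W_{k,m}\quad\mbox{a.e. on }B.
$$
For $z\in B$ one has the standard estimate (see \cite[Lemma 7.16]{GilbargTrudinger})
$$
|v(z)-v_B|\leq C\int_B\frac{|\nabla v(\zeta)|}{|z-\zeta|^{n-1}}\,d\zeta\leq C\delta\sup_{0<t\leq4\delta}A_t(\chi_B|\nabla v|)(z),
$$
where $v_B$ is the mean value of $v$ over $B$. Taking $z=x$ and $z=y$, we find that $|v(x)-v(y)|\leq C\delta(G(x)+G(y))$. In view of \eqref{eq:smallradii} and \eqref{eq:uv}, this proves \eqref{eq:goal}.

Now let $f\in\dot H^{1,p}$. By Proposition \ref{pr:KS} and Lemma \ref{le:atoms} we may write $|f|=b+F_\infty$, where $b$ is a constant, $F_\infty=\sum a_i\in L^{p^*}$ and $\sum L_i^p\ell_i^n\leq C\|f\|_{\dot H^{1,p}}^p$. Then $Mf=b+M^+F_\infty$. The partial sums $F_N$ satisfy
$$
|M^+F_N-M^+F_\infty|\leq M(F_N-F_\infty)\to0\quad\mbox{in }L^{p^*}.
$$
Thus $Mf-b\in L^{p^*}$. Passing to an a.e.\ convergent subsequence in \eqref{eq:goal}, we see that $CG\in D(Mf)$. Lemma \ref{le:pairs} and Proposition \ref{pr:KS} now give \eqref{eq:main}.
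\end{proof}

\section{Sharpness of the exponent}\label{se:sharp}

For $n=1$ there is nothing left to prove. In higher dimensions the necessity in Theorem \ref{th:main} is a consequence of the following stronger statement. Recall that $\|\nabla u\|_p\leq C\|u\|_{\dot H^{1,p}}$ for Lipschitz functions $u$.

\begin{theorem}\label{th:sharp}
Let $n\geq2$ and $\frac n{n+1}<p\leq1-\frac1{2n}$. Then the ratio $\|\nabla Mf\|_p/\|f\|_{\dot H^{1,p}}$ is unbounded over nonzero, nonnegative $f\in C_0^\infty(\real^n)$.
\end{theorem}

We place atoms at integer points of a line. The bisectors of pairs are then parallel hyperplanes, indexed by a sumset. About $\sqrt R$ atoms in an interval of length $R$ can have about $R$ different sums, and this is enough when $p<1-\frac1{2n}$. At the critical exponent the same atoms have to be used at many scales, for which we need a random Cantor set.

Let $q$ be a large even integer, to be fixed in terms of $n$ only, and let $K\geq1$ be an integer. Put
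$$
R_k=Kq^{4k},\qquad\lambda_k=qR_{k-1}=R_k/q^3.
$$
A {\it cluster} of order $0$ with center $y\in\integer$ is the set $\{y\}$. A cluster of order $k\geq1$ with center $y$ is the union of $q^2$ clusters of order $k-1$ with centers
$$
y\pm(R_k+2i\lambda_k+\xi),\qquad0\leq i<q^2/2.
$$
Each of these subclusters has its own shift $\xi$, uniformly distributed in $\{0,\ldots,\lambda_k-1\}$, and all shifts in the construction are independent.

Let $\mathcal C$ be the cluster of order $K$ with center $0$, and let $\mathcal S_k$ be the family of its $q^{2(K-k)}$ clusters of order $k$. By induction upwards, every point $t$ of a cluster of order $k\geq1$ with center $y$ satisfies
\begin{equation}\label{eq:location}
\big||t-y|-R_k\big|\leq R_k/q.
\end{equation}
By induction downwards, the centers of distinct members of $\mathcal S_k$ are at least $qR_k$ apart. In particular $\mathcal C$ consists of $N=q^{2K}$ distinct integers. For $S\in\mathcal S_k$ with $k\geq1$, let $S^+$ and $S^-$ be the halves of $S$ to the right and to the left of its center.

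\begin{lemma}\label{le:sums}
There are $c(q)>0$ and a choice of the shifts such that
$$
\sum_{k=1}^K\sum_{S\in\mathcal S_k}\#(S^++S^-)\,R_k^{-1/2}\geq c(q)N\sqrt K.
$$
\end{lemma}

\begin{proof}
Label the clusters and the points by their places in the construction. Fix $S\in\mathcal S_k$. Let $\mathcal E$ be the number of quadruples with $t,t'\in S^+$, $s,s'\in S^-$ and $t+s=t'+s'$.

At most $q^{4k}$ quadruples have both $t=t'$ and $s=s'$. For any other quadruple of labels, let $j\geq1$ be the least order such that each of the pairs $\{t,t'\}$ and $\{s,s'\}$ lies in a single cluster of order $j$. There are at most $q^{4k}q^{4j}$ quadruples with a given $j$. One of the pairs, say $\{t,t'\}$, is split at order $j-1$. The shift of the cluster of order $j-1$ containing $t'$ moves $t'$ and none of $t,s,s'$. Hence the equation holds with probability at most $1/\lambda_j$. As $q^{4j}/\lambda_j=q^3/K$, we obtain
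$$
\mathbf E\,\mathcal E\leq q^{4k}(1+kq^3/K)\leq2q^3q^{4k}.
$$
By the Cauchy-Schwarz inequality, $\#(S^++S^-)\geq(q^{4k}/4)^2/\mathcal E$. Jensen's inequality then gives $\mathbf E\,\#(S^++S^-)\geq c(q)q^{4k}$. Therefore the expectation of the sum in the lemma is at least
$$
c(q)\sum_{k=1}^Kq^{2(K-k)}q^{4k}K^{-1/2}q^{-2k}=c(q)N\sqrt K.\qedhere
$$
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:sharp}]
Take $\mathcal C$ as in Lemma \ref{le:sums}. Fix a nonnegative, radially non-increasing $\psi\in C_0^\infty(B(0,1/100))$. Normalize it so that its integral $\Psi(h)$ over a hyperplane at signed distance $h$ from the origin satisfies $\Psi(0)=1$; then $0\leq\Psi\leq1$. Let
$$
F(z)=\sum_{t\in\mathcal C}(\partial_2\psi)(z-te_1).
$$
By \eqref{eq:bump}, $\|F\|_{\dot H^{1,p}}^p\leq CN$. The divergence theorem gives
\begin{equation}\label{eq:teeth}
A_rF(x)=\frac1{\omega_nr^n}\sum_{t\in\mathcal C}\int_{\partial B(x,r)}\psi(z-te_1)\,\frac{z_2-x_2}r\,dS(z).
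\end{equation}

Let $S\in\mathcal S_k$, $k\geq1$, have center $y$, and write $R=R_k$. Consider the box
$$
U_S=\{x:\ |x_1-y|\leq2R/q,\ \ |x_2+R|\leq R/q,\ \ |x_j|\leq R/q\mbox{ for }j\geq3\}.
$$
These boxes are pairwise disjoint. Fix $x\in U_S$, and put $\rho_t=|x-te_1|$. All terms in \eqref{eq:teeth} are nonnegative, and the term with index $t$ vanishes unless $|r-\rho_t|<1/100$.

If $q$ is large, every $t\in\mathcal C$ satisfies $|t-x_1|\geq R/2$, and $x$ is within distance $2R$ of the first coordinate axis. It follows that
$$
|\rho_t-\rho_s|\geq\tfrac15\big||t-x_1|-|s-x_1|\big|\quad\mbox{for }s,t\in\mathcal C.
$$
Consequently a sphere centered at $x$ meets the support of at most one atom on each side of $x_1$. If it meets two supports, with indices $t$ and $s$, then $|t+s-2x_1|<1/10$.

Set $\eta_k=2^{-1/2}\omega_n^{-1}(\sqrt2R)^{-n}$. Below, $o(1)$ tends to zero as $q\to\infty$, uniformly in $K,S,x$ and $r$. If $t\in S$, then $te_1-x=(\pm R,R,0,\ldots,0)+O(R/q)$ by \eqref{eq:location}. Since also $R\geq q^4$, the corresponding term of \eqref{eq:teeth}, including the factor in front, equals $\eta_k(\Psi(r-\rho_t)+o(1))$. If $t\notin S$, then $\rho_t\geq qR/2$, and the term is $o(1)\eta_k$. We may thus fix $q$ so large that $M^+F\geq\eta_k/2$ throughout $U_S$, and so that for $x\in U_S$
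\begin{equation}\label{eq:highlow}
\begin{aligned}
M^+F(x)&\geq\tfrac74\eta_k&&\mbox{if }2x_1\in S^++S^-,\\
M^+F(x)&\leq\tfrac54\eta_k&&\mbox{if }2x_1\in\integer+\tfrac12.
\end{aligned}
\end{equation}

Spheres centered in $U_S$ meet at most two atoms, and none if $r<R/2$. Hence $|\nabla A_rF|\leq CR^{-n}$ on $U_S$ for all $r$, and $M^+F$ is $CR^{-n}$-Lipschitz there.

Let $m\in S^++S^-$, and consider a segment of $U_S$ parallel to $e_1$ on which $x_1$ runs through $[m/2,m/2+1/4]$. By \eqref{eq:highlow}, the integral of $|\partial_1M^+F|$ over this segment is at least $\eta_k/2$. By the Lipschitz bound, the integral of its $p$th power is then at least $cR^{-np}$. The segments for distinct $m$ are disjoint, and $n-1-np\geq-1/2$. Integrating in the remaining variables, we get
$$
\int_{U_S}|\nabla M^+F|^p\geq c\,\#(S^++S^-)R^{n-1-np}\geq c\,\#(S^++S^-)R^{-1/2}.
$$
With $U=\bigcup_SU_S$, Lemma \ref{le:sums} yields
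\begin{equation}\label{eq:gain}
\int_U|\nabla M^+F|^p\geq cN\sqrt K.
\end{equation}

It remains to pass to a nonnegative test function, which we do by putting many copies of $F$ on a wide plateau. Let $b=\|F\|_\infty$. Choose $\chi\in C_0^\infty(\real^n)$ with $0\leq\chi\leq1$ and $\chi=1$ on $B(0,1)$. Let $d$ be so large that $B(0,d/4)$ contains $U$ and the support of $F$. For $\Lambda\geq2d$ put $Z=d\integer^n\cap B(0,\Lambda/2)$ and
$$
f(x)=b\chi(x/\Lambda)+\sum_{z\in Z}F(x-z)\geq0.
$$

Let $z\in Z$ and $x\in z+U$. For $r\leq d/2$ we have $A_rf(x)=b+A_rF(x-z)$. For $r>d/2$, both $A_rf(x)-b$ and $A_rF(x-z)$ are at most $C\|F\|_1d^{-n}$. We fix $d$ so large that this is less than $\eta_K/2$. Then $Mf=b+M^+F(\cdot-z)$ on $z+U$. By \eqref{eq:gain} and \eqref{eq:bump},
$$
\|\nabla Mf\|_p^p\geq c\,(\#Z)N\sqrt K,\qquad\|f\|_{\dot H^{1,p}}^p\leq Cb^p\Lambda^{n-p}+C(\#Z)N.
$$
Since $\#Z\geq c(\Lambda/d)^n$, the ratio of these two quantities is at least $c\sqrt K$ when $\Lambda$ is large. As $K$ is arbitrary, the proof is complete.
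\end{proof}

\section{The local maximal operator and non-homogeneous spaces}\label{se:local}

Following \cite{KoskelaSaksman}, let $H^{1,p}=\dot H^{1,p}\cap L^p$, with the sum of the two quasi-norms. The operator $M$ cannot act on this space, since $Mf\notin L^p$ unless $f=0$. The appropriate substitute is
$$
\Mloc f=\sup_{0<r\leq1}A_r|f|.
$$

\begin{theorem}\label{th:local}
Let $n\geq1$ and $\frac n{n+1}<p\leq1$. Then $\Mloc$ is bounded on $H^{1,p}(\real^n)$ if and only if $p>1-\frac1{2n}$.
\end{theorem}

\begin{proof}
Assume first that $\Mloc$ is bounded. Let $f\in C_0^\infty$ be nonnegative, and put $f_\varepsilon=f(\cdot/\varepsilon)$. For small $\varepsilon$ the support of $f_\varepsilon$ lies in $B(0,1/2)$, and then $\Mloc f_\varepsilon=Mf_\varepsilon$ on this ball. After rescaling, the assumed bound gives
$$
\|\nabla Mf\|_{L^p(B(0,1/(2\varepsilon)))}\leq C\big(\|f\|_{\dot H^{1,p}}+\varepsilon\|f\|_p\big).
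$$
Letting $\varepsilon\to0$, we conclude from Theorem \ref{th:sharp} that $p>1-\frac1{2n}$.

For the converse we use the notation of Section \ref{se:proof}. The new feature is that an optimal radius may be close to the endpoint $r=1$. Define
$$
W(x)=\sum_{\ell_i\leq1}s_i\chi_{\{||x-z_i|-1|\leq2\ell_i\}}.
$$
Suppose that $r\leq1$ and that $A_tF(x)\leq A_rF(x)$ for $r/2\leq t\leq\min(3r/2,1)$. We claim that \eqref{eq:point} holds with $CW(x)$ added to its right-hand side.

If $r\leq2/3$, this is Theorem \ref{th:point}. For $r>2/3$, note that \eqref{eq:grad} was obtained without using maximality. If $r=1$, the claim follows from it at once, because $\sum_i|h_i(1)|\leq CW(x)$.

If $2/3<r<1$, then $J'(r)=0$. Let $m_1$ be the largest integer with $m_1\leq k-3$ and $2^{m_1}\leq1-r$. The proof of \eqref{eq:T} remains valid for $m\leq m_1$. A small atom with $\ell_i>2^{m_1}$ has $\ell_i>1-r$, so if $h_i(r)\neq0$, then $|\rho_i-1|\leq2\ell_i$. Therefore
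$$
\sum_{\ell_i>2^{m_1}}|h_i(r)|\leq CW(x),\qquad|T_{m_1+1}|\leq C(\Gamma+W(x)).
$$
For the atoms with $\ell_i\leq2^{m_1}$ we use \eqref{eq:abel} with $m_1$ in place of $k-3$, and the claim follows.

The $i$th shell in the definition of $W$ has measure at most $C\ell_i$. If $P$ is a unit cube, the maximal theorem and Minkowski's inequality in $L^{2p}$ give
$$
\int_P(M_0W)^p\leq C\|W\|_{L^{2p}(3P)}^p\leq C\sum_{z_i\in11P,\ \ell_i\leq1}s_i^p\ell_i^{1/2}.
$$
Here $s_i^p\ell_i^{1/2}\leq L_i^p\ell_i^n$, since $np+1/2>n$. So $G+M_0W$ satisfies the estimate of Lemma \ref{le:pairs}.

Let $\Mloc^+F=\sup_{0<r\leq1}A_rF$. By \eqref{eq:osc},
\begin{equation}\label{eq:locsize}
|\Mloc^+F-F|\leq Cg_0.
\end{equation}
We check \eqref{eq:goal} with $\Mloc^+$ and $G+M_0W$ in place of $M^+$ and $G$. If $\delta=|x-y|>1/16$, it follows from \eqref{eq:locsize} and the inequality $|F(x)-F(y)|\leq C\delta(g_0(x)+g_0(y))$, which is a consequence of \eqref{eq:osc}. If $\delta\leq1/16$, we repeat the earlier proof with $u=\sup_{8\delta\leq r\leq1}A_rF$. This supremum is always attained. At points of $B$ where $u>\kappa$ it is attained at some $r>16\delta$, and the claim above applies. At the other points $v$ takes its minimal value $\kappa$.

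Passing to the limit from finite sums as before, we obtain $\|\Mloc f\|_{\dot H^{1,p}}\leq C\|f\|_{\dot H^{1,p}}$. The same limit in \eqref{eq:locsize} gives $\Mloc f\leq|f|+Cg_0$ a.e., which is the required $L^p$ bound.
\end{proof}

\begin{remark}
Both halves of Theorem \ref{th:main} use that the balls are centered, and we have not determined the corresponding range for the uncentered operator. We also do not know whether $M$ satisfies a weak type estimate at $p=1-\frac1{2n}$ when $n\geq2$.
\end{remark}

\end{document}
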